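\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{claim}[proposition]{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\GL}[1]{GL_{#1}}
\newcommand{\Mat}[1]{\mathrm{Mat}_{#1}}
\newcommand{\Mato}[1]{\mathrm{Mat}^{\circ}_{#1}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\tp}[1]{{}^{t}\!#1}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
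\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[Linear periods for modular representations]{On the Uniqueness of Linear Periods for Modular Representations of $GL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A linear period on a representation of $GL_{a+b}$ is a linear form which transforms by a character under $GL_a\times GL_b$. On an irreducible complex representation it is unique up to a scalar. We study this property over a non-Archimedean local field with residue field $\mathbb{F}_q$, for irreducible representations with coefficients in an algebraically closed field of characteristic $\ell\nmid q$. We prove that linear periods for $GL_n\times GL_n$ are unique, for all representations and all characters, if and only if $\ell$ does not divide the order of $GL_n(\mathbb{F}_q)$. For odd $\ell$ this condition is necessary already for the trivial character. For each fixed prime $\ell$ the multiplicities are unbounded in $n$. For general $a$ and $b$, uniqueness holds whenever $\ell$ does not divide the order of $GL_a(\mathbb{F}_q)\times GL_b(\mathbb{F}_q)$. In these ranges we also obtain the self-duality of distinguished representations and the uniqueness of twisted Shalika models.
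\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Thirty years ago, Jacquet and Rallis \cite{JR} proved that an irreducible complex representation of $\GL{a+b}(F)$, where $F$ is a $p$-adic field, carries up to a scalar at most one linear form invariant under $\GL{a}(F)\times\GL{b}(F)$. They also showed that only self-dual representations carry such a form. These forms, the linear periods, are local counterparts of the integrals of Bump and Friedberg \cite{BF} and of Friedberg and Jacquet \cite{FJ}, which represent standard and exterior square $L$-functions. Their uniqueness leads to local functional equations and implies the uniqueness of Shalika models.

The theorem was later extended to Archimedean fields by Aizenbud and Gourevitch \cite{AG}, and to local fields of odd characteristic by Aizenbud, Avni and Gourevitch \cite{AAG}. For $a=b$, Chen and Sun \cite{CS} allowed the form to transform by a character, with a finite number of exceptions. Recently Li, Lu and Xiao \cite{LLX} proved uniqueness for all $a,b$ and all characters. These works concern complex representations.

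Congruences between representations lead one to coefficient fields of a characteristic $\ell$ different from the residual characteristic, as in the theory of Vign\'{e}ras \cite{Vig}. Some uniqueness results survive this change without any condition on $\ell$. This is the case for Gelfand pairs of finite groups (Zhang \cite{Zh}) and for Galois periods (S\'{e}cherre \cite{Se}, see \cite{KMS} for recent applications). Linear periods behave differently. Let $q$ be the cardinality of the residue field. S\'{e}cherre and Venketasubramanian \cite{SV} classified the irreducible representations of $\GL{n}(F)$ distinguished by $\GL{n-1}(F)$ when $q\not\equiv1$ modulo $\ell$, and for $q\equiv1$ they found representations with two independent invariant forms. To our knowledge, the set of primes for which the theorem of Jacquet and Rallis holds for $\GL{n}\times\GL{n}$ has not been determined for any $n\geq2$.

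We determine this set for all $n$. The result cannot be obtained by reduction from characteristic zero, because neither the representations nor the periods need lift. Nor does it follow by repeating the arguments of \cite{JR,AG,CS}. These compare two degrees of homogeneity of a distribution on a nilpotent cone, and the degrees are of the order of $n^2$. For instance, if the condition on the character in \cite{CS} is read modulo $\ell$, the trivial character satisfies it only when the order of $q$ exceeds $2n^2$. We show that the correct bound is $n$.

Our general scheme is the one of \cite{JR,CS}: the criterion of Gelfand and Kazhdan \cite{GK}, followed by a descent to vector spaces. On these spaces we apply a partial Fourier transform, which turns the orbits into pencils of matrices. The modulus characters of the stabilizers then impose congruences which are linear in $n$. The Fourier transform and an obstruction coming from modulus characters of singular pairs also appear in \cite{LLX}, and we claim no novelty for complex coefficients. The second ingredient is a modular version, in a special case, of the coinvariant theorem of Rallis \cite{Ra} (see also Kudla and Sweet \cite{KS}). It takes the place of the homogeneity argument.

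\subsection{Main results}
Let $F$ be a non-Archimedean local field of any characteristic, whose residue field has $q$ elements and characteristic $p$. Let $R$ be an algebraically closed field of characteristic $\ell\neq p$. Denote by $e$ the order of $q$ in $R^*$. If $\ell=0$ then $e=\infty$, which divides only $0$. For a prime $\ell$, we have $e>n$ exactly when $\ell$ does not divide $|\GL{n}(\mathbb{F}_q)|$. Representations and characters are smooth and have coefficients in $R$.

Let $a\geq b\geq1$, $G=\GL{a+b}(F)$ and $H=\GL{a}(F)\times\GL{b}(F)$, embedded block diagonally. Consider the condition
\begin{align}\label{eq:condition}
e>b\qquad\text{and}\qquad e\nmid a-b+c\quad\text{for all integers }1\leq c\leq b/2.
\end{align}
It holds whenever $e>a$. If $b=1$, if $a\leq 3b/2$ or if $e\mid a-b$, it is equivalent to $e>b$. In Sections~\ref{section:uniqueness} and \ref{section:linear} we prove,

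\begin{theorem}\label{theorem:uniqueness}
Assume \eqref{eq:condition} and let $\pi$ be an irreducible representation of $G$. For any character $\chi$ of $H$,
\begin{align*}
\dim\Hom_H(\pi,\chi)\leq1.
\end{align*}
Moreover, if $\Hom_H(\pi,1)\ne0$ then $\pi$ is isomorphic to its contragredient.
\end{theorem}

The next result, proved in Section~\ref{section:lower bounds}, shows that the inequality $e>b$ cannot be relaxed.

\begin{theorem}\label{theorem:lower bound}
Assume $e\leq b$ and $e\mid a-b$.
\begin{enumerate}
\item There are an irreducible representation $\pi$ of $G$ and a character $\chi$ of $H$ such that $\dim\Hom_H(\pi,\chi)\geq\lfloor b/e\rfloor+1$.
\item If $a=b$ and $\ell\ne2$, there is an irreducible representation $\pi$ of $G$ such that $\dim\Hom_H(\pi,1)\geq2$.
\end{enumerate}
\end{theorem}

Combining the two theorems, we settle the case $a=b$.

\begin{corollary}\label{corollary:equivalence}
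Let $\ell\ne p$ be a prime and $a=b=n$. The following are equivalent.
\begin{enumerate}
\item $\dim\Hom_H(\pi,\chi)\leq1$ for all irreducible $\pi$ and all characters $\chi$.
\item $\ell$ does not divide $|\GL{n}(\mathbb{F}_q)|$.
\end{enumerate}
If $\ell$ is odd, they are also equivalent to $\dim\Hom_H(\pi,1)\leq1$ for all irreducible $\pi$.\qed
\end{corollary}

Note that the primes allowed here include those with $n<e\leq2n$, which are not banal for $G$.

Fix a nontrivial additive character $\psi$ of $F$. Recall that the Shalika subgroup of $\GL{2n}(F)$ consists of the matrices $\bigl(\begin{smallmatrix}g&gx\\&g\end{smallmatrix}\bigr)$. Any character $\eta$ of $F^*$ defines a character $\eta(\det g)\psi(\tr\,x)$ of this subgroup. In Section~\ref{subsection:shalika} we deduce,

\begin{corollary}\label{corollary:shalika}
Assume $e>n$. On an irreducible representation of $\GL{2n}(F)$, the space of linear forms transforming by this character is at most one-dimensional.
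\end{corollary}

Theorem~\ref{theorem:uniqueness} follows from a statement on $R$-valued distributions. Let $H\times H$ act on $G$ by $(h_1,h_2)\cdot g=h_1g\,\tp{h_2}$, and put $\iota(g)=\tp{g}^{-1}$.

\begin{theorem}\label{theorem:distributions}
Assume \eqref{eq:condition}. A distribution on $G$ which transforms under $H\times H$ by $\chi\otimes\chi$ is invariant under transposition. If $\chi=1$, it is also invariant under $\iota$.
\end{theorem}

\begin{remark}
Theorems~\ref{theorem:uniqueness} and \ref{theorem:lower bound} also give the exact answer, namely $e>b$, when $b=1$ and when $e\mid a-b$. For the other pairs $(a,b)$ we prove only that \eqref{eq:condition} is sufficient. We do not claim that the bound in Corollary~\ref{corollary:shalika} is optimal. For complex coefficients, Nien \cite{Ni} gave a proof of the uniqueness of Shalika models which avoids linear periods.
\end{remark}

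\subsection{Outline}
Section~\ref{section:preliminaries} collects notation and known facts on representations, distributions and pencils. In Section~\ref{section:uniqueness} we derive the uniqueness results from Theorem~\ref{theorem:distributions}, and reduce that theorem to two propositions about vector spaces. The propositions are proved in Section~\ref{section:linear}. Section~\ref{section:lower bounds} contains the construction of representations with several periods.

\section{Preliminaries and Notation}\label{section:preliminaries}

\subsection{The groups}
We write $\GL{k}$ for $\GL{k}(F)$. The ring of integers of $F$ is $\cO$ and $\varpi$ is a uniformizer. Let $\nu:F^*\rightarrow R^*$ be the unramified character with $\nu(\varpi)=q^{-1}$, so that $\nu^j=1$ if and only if $e\mid j$. A character of $F^*$ is regarded as a character of $\GL{k}$ through the determinant. Put $H_{r,s}=\GL{r}\times\GL{s}$. Its characters take the form $\chi_1\otimes\chi_2$.

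The space of $r\times s$ matrices is $\Mat{r\times s}$, and $\Mato{r\times s}$ is the open subset of matrices of rank $\min(r,s)$. The Grassmannian of $k$-dimensional subspaces of the row space $F^N$ is $\Gr_k(N)$. It is a finite disjoint union of compact open sets, each contained in a standard chart. Hence there is a continuous map $W\mapsto w(W)\in\Mato{k\times N}$ such that the rows of $w(W)$ span $W$. It defines a homeomorphism
\begin{align}\label{eq:trivialization}
\Mato{r\times k}\times\Gr_k(N)\rightarrow\{y\in\Mat{r\times N}:\mathrm{rank}(y)=k\},\qquad (x,W)\mapsto x\,w(W).
\end{align}

Every group we use has an open pro-$p$ subgroup, hence an $R$-valued Haar measure for which open pro-$p$ subgroups have nonzero volume (\cite{Vig} I.2). In Fourier transforms we take $\psi$ of conductor $\cO$ and $vol(\cO)=1$, so the inversion formula holds. Observe that $e\geq2$ forces $\ell\ne2$.

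\subsection{Representations}\label{subsection:representations}
Fix a square root of $q$ in $R$. Normalized parabolic induction is denoted by $\times$, the contragredient of $\pi$ by $\widetilde{\pi}$ and the trivial character of $\GL{k}$ by $1_k$. We use the following results.
\begin{enumerate}
\item[(R1)] Irreducible representations are admissible and satisfy Schur's lemma. Parabolic induction preserves finite length, and the Geometrical Lemma of \cite{BZ2} holds (\cite{Vig} Chapter~II).
\item[(R2)] If $\ell\neq2$ and $\pi$ is irreducible, $\widetilde{\pi}\cong\pi\circ\iota$. This is the theorem of Gelfand and Kazhdan \cite{GK}, see \cite{MS} (Section~2) for the modular case.
\item[(R3)] Let $\pi_1,\pi_2$ be irreducible, with cuspidal supports consisting of characters. If no character in the support of $\pi_1$ differs by an integer power of $\nu$ from one in the support of $\pi_2$, then $\pi_1\times\pi_2$ is irreducible (\cite{MS} Section~5).
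\item[(R4)] Let $e\geq2$ and $0\leq2d<r$. If no integer between $d+1$ and $r-d$ is congruent to $0$ or to $r+1$ modulo $e$, then $1_{r-2d}\times1_r$ is irreducible. This is the irreducibility of a product of unlinked segments (\cite{Vig2} Chapter~V, \cite{MS} Section~7), for the segments $[d+1,r-d]$ and $[1,r]$.
\end{enumerate}

For a character $\xi$ of $F^*$, let $\cI(k,N,\xi)$ be the space of locally constant functions $f:\Mato{k\times N}\rightarrow R$ such that $f(gw)=\xi(g)f(w)$ for $g\in\GL{k}$. Under right translations by $\GL{N}$,
\begin{align}\label{eq:degenerate series}
\cI(k,N,\xi)\cong\nu^{-k/2}1_{N-k}\times\xi\nu^{(N-k)/2}1_k.
\end{align}

\subsection{Distributions}\label{subsection:distributions}
For an $l$-space $X$, let $\cS(X)$ be the space of locally constant compactly supported functions $X\rightarrow R$. A distribution is a linear form on $\cS(X)$. Let $L$ be a unimodular group, countable at infinity, acting on $X$. It acts on functions by $h\Phi(x)=\Phi(h^{-1}x)$. For a character $\omega$ of $L$, let $\cD(X)^{L,\omega}$ be the space of distributions $T$ with $T(h\Phi)=\omega(h)T(\Phi)$. For example, a Haar measure on $\Mat{r\times k}$ belongs to this space for $L=\GL{r}$ and $\omega=\nu^k$.

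The following facts are standard (\cite{BZ1} Sections~1 and 2, \cite{Be} Section~1, and \cite{Vig} I.2 and I.5 for coefficients in $R$).
\begin{enumerate}
\item[(D1)] If $Z\subset X$ is closed, the distributions on $Z$ are the distributions on $X$ which vanish on $X\setminus Z$.
\item[(D2)] Let $S<L$ be closed. For $s\in S$ let $\delta_S(s)\in R^*$ be the factor by which $x\mapsto sxs^{-1}$ multiplies volumes in $S$. Then $\cD(L/S)^{L,\omega}$ is one-dimensional if $\omega|_S=\delta_S^{-1}$, and zero otherwise.
\item[(D3)] If $S$ is unimodular and $X\rightarrow L/S$ is continuous and equivariant, with fiber $X_0$ over the base point, then $\cD(X)^{L,\omega}\cong\cD(X_0)^{S,\omega}$.
\end{enumerate}
An orbit is called \emph{relevant} if its stabilizers satisfy the condition of (D2). By (D2) and \eqref{eq:trivialization}, the map
\begin{align}\label{eq:averaging}
\Av_{\xi}:\cS(\Mato{k\times N})\rightarrow\cI(k,N,\xi^{-1}),\qquad \Av_{\xi}\varphi(w)=\int_{\GL{k}}\varphi(gw)\xi(g)dg
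\end{align}
is onto, and $\cD(\Mato{k\times N})^{\GL{k},\xi}$ is the space of linear forms which factor through it.

The next lemma is Bernstein's localization principle (\cite{Be} 1.4). We include the proof because of the change of coefficients.

\begin{lemma}\label{lemma:localization}
Let $f:X\rightarrow Y$ be a continuous $L$-invariant map to an $l$-space. If $\cD(f^{-1}(y))^{L,\omega}=0$ for all $y\in Y$, then $\cD(X)^{L,\omega}=0$. In particular this holds if each fiber is a finite union of irrelevant orbits.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lemma:localization}]
Let $\cS_0$ be the span of the functions $h\Psi-\omega(h)\Psi$. Take $\Phi\in\cS(X)$ and $y\in Y$. By the assumption, there is $\Phi_0\in\cS_0$ such that $\Phi-\Phi_0$ vanishes on $f^{-1}(y)$. Since its support is compact, it vanishes on $f^{-1}(O)$ for a neighborhood $O$ of $y$. The space $\cS_0$ is stable under multiplication by invariant locally constant functions. Hence for any compact open $O'\subset O$, the product of $\Phi$ with the characteristic function of $f^{-1}(O')$ lies in $\cS_0$. The image under $f$ of the support of $\Phi$ is covered by finitely many disjoint sets of this kind, so $\Phi\in\cS_0$. The last assertion follows from (D1) and (D2), because a finite union of orbits contains an open orbit (\cite{BZ1} 1.5).
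\end{proof}

Assume $\ell\ne2$. Let $\sigma$ denote compatible involutions of $X$ and $L$, with $\omega\circ\sigma=\omega$. Put $\widetilde{L}=L\rtimes\{1,\sigma\}$ and extend $\omega$ to $\widetilde{\omega}$ by $\widetilde{\omega}(\sigma)=-1$. All the elements of $\cD(X)^{L,\omega}$ are $\sigma$-invariant if and only if $\cD(X)^{\widetilde{L},\widetilde{\omega}}=0$. An orbit of $\widetilde{L}$ is irrelevant if it contains an irrelevant orbit of $L$. It is also irrelevant if a stabilizer contains an element of order $2$ on which $\widetilde{\omega}$ equals $-1$, since such an element preserves volumes.

\begin{lemma}[\cite{GK}]\label{lemma:conjugation}
Assume $\ell\ne2$. A conjugation invariant distribution on $\Mat{n\times n}$ is invariant under transposition.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lemma:conjugation}]
Here $\sigma$ is the transposition on matrices and $\iota$ on $\GL{n}$. For any matrix $M$ there is a symmetric $s\in\GL{n}$ with $sM=\tp{M}s$ (\cite{TZ}). Then $s^{-1}\sigma$ has order $2$ and fixes $M$, so all orbits are irrelevant. Apply Lemma~\ref{lemma:localization} to the characteristic polynomial.
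\end{proof}

\subsection{Pencils}\label{subsection:pencils}
A pencil of size $v\times u$ is a pair $\cP=(A,B)$ of linear maps $F^u\rightarrow F^v$. A morphism of pencils is a pair of linear maps which intertwines both $A$ and $B$. A square pencil is regular if the form $\det(xA+yB)$ is not zero, and singular otherwise. For $k\geq0$, let $C_k$ be the pencil of size $(k+1)\times k$ given by the multiplications by $x$ and $y$, from binary forms of degree $k-1$ to binary forms of degree $k$. Let $K_k$ be its transpose.

By Kronecker's theorem (\cite{Ga} Chapter~XII), each pencil is a direct sum of a regular pencil and of blocks $C_k$ and $K_k$, in a unique way up to isomorphism. A square pencil has equally many blocks of the two types. If $\cQ$ is an indecomposable pencil of size $v\times u$,
\begin{align}\label{eq:hom}
&\dim\Hom(C_k,\cQ)=\max(v+k(u-v),0),\\\notag
&\Hom(\cQ,C_k)=0\quad\text{unless $\cQ\cong C_j$ for some $j$}
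\end{align}
(see \cite{ARS} Section~VIII.7; these dimensions do not change when $F$ is extended).

The group $H_{n,n}$ acts on square pencils of size $n$ by
\begin{align*}
(\alpha,\beta)(A,B)=(\alpha A\beta^{-1},\alpha B\beta^{-1}),
\end{align*}
and the orbits are the isomorphism classes. The transposition $(A,B)\mapsto(\tp{A},\tp{B})$ is compatible with the involution $(\alpha,\beta)\mapsto(\iota(\beta),\iota(\alpha))$.

The orbit of a regular pencil contains a symmetric pencil. Indeed, since $F$ is infinite, after replacing $A,B$ with two independent linear combinations we may assume that $A$ is invertible. If $s$ is chosen for $M=A^{-1}B$ as in the proof of Lemma~\ref{lemma:conjugation}, then $sA^{-1}(A,B)=(s,sM)$ is symmetric.

\begin{lemma}\label{lemma:localization pencils}
Let $L$ be $H_{n,n}$ or its extension by the transposition. If $Z$ is a locally closed $L$-stable set of pencils which contains no relevant orbit, then $\cD(Z)^{L,\omega}=0$.
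\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lemma:localization pencils}]
Let $r(\cP)$ be the rank of $xA+yB$ over $F(x,y)$, and let $\Delta(\cP)$ be the greatest common divisor of its minors of order $r(\cP)$. This is a binary form defined up to a scalar. By (D1) we may assume that $r$ is constant on $Z$.

Suppose $\cP_i\rightarrow\cP$ in $Z$. Passing to a subsequence, the forms $\Delta(\cP_i)$ have the same degree and converge in projective space, and the limit divides $\Delta(\cP)$. Hence $\deg\Delta$ is upper semi-continuous and $\Delta$ is continuous on each of its level sets. Again by (D1), we may assume that $\Delta$ is continuous on $Z$. Since $\Delta(\cP)$ is the determinant of the regular part of $\cP$, each fiber is a finite union of orbits. Now use Lemma~\ref{lemma:localization}.
\end{proof}

\section{Uniqueness properties}\label{section:uniqueness}
Throughout this section we assume \eqref{eq:condition}. In particular $\ell\ne2$.

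\subsection{The criterion of Gelfand and Kazhdan}
We first deduce Theorem~\ref{theorem:uniqueness} from Theorem~\ref{theorem:distributions}, following \cite{GK}.

\begin{proof}[Proof of Theorem~\ref{theorem:uniqueness}]
Assume $\Hom_H(\pi,\chi)\ne0$. Since $\chi\circ\iota=\chi^{-1}$, by (R2) we can fix a nonzero $\widetilde{\lambda}\in\Hom_H(\widetilde{\pi},\chi^{-1})$. Let $0\ne\lambda\in\Hom_H(\pi,\chi)$. Regard $\widetilde{\lambda}$ as a generalized vector of $\pi$, and for $\Phi\in\cS(G)$ set
\begin{align*}
u(\Phi)=\pi(\Phi)\widetilde{\lambda}\in\pi,\qquad u_{\lambda}(\Phi)=\lambda\circ\pi(\Phi)\in\widetilde{\pi},\qquad T(\Phi)=\lambda(u(\Phi)).
\end{align*}
The maps $u$ and $u_{\lambda}$ are nonzero and equivariant, for left and right translations respectively. Hence they are onto. Because
\begin{align*}
T(\Phi_1*\Phi_2)=\langle u(\Phi_2),u_{\lambda}(\Phi_1)\rangle,
\end{align*}
the left kernel of this bilinear form is $\ker u_{\lambda}$ and its right kernel is $\ker u$.

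The distribution $T$ transforms by $\chi\otimes\chi$, so it is invariant under transposition. Transposition reverses the order of a convolution, therefore it takes $\ker u$ onto $\ker u_{\lambda}$. Thus $\ker u_{\lambda}$ is independent of $\lambda$. By Schur's lemma $u_{\lambda}$, and with it $\lambda$, is unique up to a scalar.

If $\chi=1$, then $T$ is $\iota$-invariant and $\ker u$ is $\iota$-stable. Since $\pi\cong\cS(G)/\ker u$, we get $\pi\cong\pi\circ\iota\cong\widetilde{\pi}$.
\end{proof}

\subsection{Shalika models}\label{subsection:shalika}
As in \cite{JR,CS}, we pass from a Shalika functional to a linear period by the integral of Friedberg and Jacquet \cite{FJ}. Here it is written as a formal Laurent series, in the manner of Jacquet, Piatetski-Shapiro and Shalika \cite{JPSS}.

\begin{proof}[Proof of Corollary~\ref{corollary:shalika}]
Let $\lambda$ be a Shalika functional on $\pi$. For a vector $v$ and $g\in\GL{n}$ put $W_v(g)=\lambda(\pi(diag(g,I_n))v)$. Applying $u(x)=\bigl(\begin{smallmatrix}I_n&x\\&I_n\end{smallmatrix}\bigr)$ to $v$ multiplies $W_v(g)$ by $\psi(\tr(gx))$. Hence the support of $W_v$ is bounded in $\Mat{n\times n}$ and we can define
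\begin{align*}
Z_{\lambda}(v)=\sum_{j\in\mathbb{Z}}X^j\int_{|\det g|=q^{-j}}W_v(g)dg\in R((X)).
\end{align*}
Let $R'$ be an algebraic closure of $R((X))$ and let $\xi$ be the unramified character with $\xi(\varpi)=X$. Then $Z_{\lambda}$ extends to an element of $\Hom_{H_{n,n}}(\pi\otimes R',\xi^{-1}\otimes\eta\xi)$. By (R1), $\pi\otimes R'$ is irreducible. Theorem~\ref{theorem:uniqueness} over $R'$ shows that the forms $Z_{\lambda}$ lie on one line.

Given $v$, take an open pro-$p$ subgroup $U<\GL{n}$ such that $diag(U,I_n)$ fixes $v$. Choose $\varphi\in\cS(\Mat{n\times n})$ whose Fourier transform is the characteristic function of $U$ divided by $vol(U)$. The vector $v'=\int\varphi(x)\pi(u(x))v\,dx$ satisfies $Z_{\lambda}(v')=\lambda(v)$ for all $\lambda$. Therefore $Z_{\lambda}=cZ_{\lambda'}$ implies $\lambda=c\lambda'$.
\end{proof}

\subsection{Reduction to vector spaces}
Let $\cV_{r,s}=\Mat{r\times s}\times\Mat{s\times r}$. We identify $(X,Y)\in\cV_{r,s}$ with $\bigl(\begin{smallmatrix}0&X\\Y&0\end{smallmatrix}\bigr)$, and $H_{r,s}$ acts by conjugation:
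\begin{align*}
(\alpha,\beta)(X,Y)=(\alpha X\beta^{-1},\beta Y\alpha^{-1}).
\end{align*}

\begin{proposition}\label{proposition:twisted}
Let $1\leq n<e$ and let $\mu$ be a character of $F^*$. Any element of $\cD(\cV_{n,n})^{H_{n,n},\mu\otimes\mu^{-1}}$ is invariant under $(X,Y)\mapsto(\tp{X},\tp{Y})$.
\end{proposition}

\begin{proposition}\label{proposition:invariant}
Assume \eqref{eq:condition}. Any $H_{a,b}$-invariant distribution on $\cV_{a,b}$ is invariant under $(X,Y)\mapsto(\tp{Y},\tp{X})$.
\end{proposition}

The propositions are proved in Section~\ref{section:linear}. We now show how they imply Theorem~\ref{theorem:distributions}. Note that for $0\leq m\leq b$, condition \eqref{eq:condition} passes from $(a,b)$ to $(a-m,b-m)$ and to $(m,m)$.

Let $\epsilon=diag(I_a,0)$. For $g\in G$ put $\epsilon_g=g\epsilon g^{-1}$ and
\begin{align*}
\zeta(g)=(\epsilon+\epsilon_g-1)^2=1-(\epsilon-\epsilon_g)^2.
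\end{align*}
This matrix commutes with $\epsilon$ and $\epsilon_g$. If $g=\bigl(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\bigr)$ and $g^{-1}=\bigl(\begin{smallmatrix}A'&B'\\C'&D'\end{smallmatrix}\bigr)$,
\begin{align}\label{eq:zeta blocks}
\zeta(g)=diag(AA',DD'),\qquad 1-\zeta(g)=diag(BC',CB').
\end{align}
For $h_1,h_2\in H$ we have
\begin{align}\label{eq:zeta equivariance}
\zeta(h_1gh_2)=h_1\zeta(g)h_1^{-1},\qquad\zeta(\tp{g})=\tp{(g^{-1}\zeta(g)g)},\qquad\zeta(\iota(g))=\tp{\zeta(g)}.
\end{align}
Write $F^{a+b}=V'\oplus V''$, where $\zeta(g)$ is invertible on $V'$ and nilpotent on $V''$. Let $\pr(g)$ be the projection on $V''$ along $V'$. It commutes with $\epsilon$ and $\epsilon_g$.

\begin{claim}\label{claim:signature}
The rank of $\epsilon$ on $V''$ is $\frac12\dim V''$.
\end{claim}

The proof of the claim is given at the end of this section.

\begin{proof}[Proof of Theorem~\ref{theorem:distributions}]
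Let $\sigma$ be the transposition, or $\sigma=\iota$ if $\chi=1$. Let $\widetilde{L}$ be the extension of $H\times H$ by $\sigma$ and let $\widetilde{\omega}$ extend $\chi\otimes\chi$, as in Section~\ref{subsection:distributions}. We need $\cD(G)^{\widetilde{L},\widetilde{\omega}}=0$. By \eqref{eq:zeta equivariance}, the characteristic polynomial of $\zeta(g)$ is $\widetilde{L}$-invariant. According to Lemma~\ref{lemma:localization} we may replace $G$ with a non-empty fiber $G_{\theta}$. By Claim~\ref{claim:signature}, $\theta(t)=t^{2m}\theta_0(t)$ with $\theta_0(0)\ne0$ and $0\leq m\leq b$.

On $G_{\theta}$ the projection $\pr(g)$ is a fixed polynomial in $\zeta(g)$, hence it is continuous. It takes values in the set $\mathcal{E}$ of idempotents of $\Mat{a\times a}\times\Mat{b\times b}$ with both components of rank $m$. This set is a single orbit of $H$. The map
\begin{align*}
G_{\theta}\rightarrow\mathcal{E}\times\mathcal{E},\qquad g\mapsto(\pr(g),\pr(\tp{g}))=(\pr(g),\tp{(g^{-1}\pr(g)g)})
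\end{align*}
is $\widetilde{L}$-equivariant. On the target, the transposition acts by exchanging the factors and $\iota$ by transposing each of them.

Fix a diagonal $\pr_0\in\mathcal{E}$. The point $(\pr_0,\pr_0)$ is fixed by $\sigma$. The centralizers of $\pr_0$ in $G$ and $H$ are $\GL{a+b-2m}\times\GL{2m}$ and $H_0=H_{a-m,b-m}\times H_{m,m}$. The fiber over $(\pr_0,\pr_0)$ is the set $Z$ of pairs $(g',g'')$ in the first of these groups, such that $\zeta(g')$ has the characteristic polynomial $\theta_0$ and $\zeta(g'')$ is nilpotent. By (D3), it is enough to show that a distribution $T$ on $Z$ which transforms by $\widetilde{\omega}$ under $H_0\times H_0$ and $\sigma$ is zero.

By \eqref{eq:zeta blocks}, the diagonal blocks of $g'$ and the off-diagonal blocks of $g''$ are invertible. Put $w=\bigl(\begin{smallmatrix}&I_m\\I_m\end{smallmatrix}\bigr)$ and $w_0=(1,w)$. Each element of $Z$ can then be written uniquely in the form
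\begin{align*}
h(1+v)w_0,\qquad h\in H_0,\quad v=(v',v'')\in\cV=\cV_{a-m,b-m}\times\cV_{m,m}.
\end{align*}
We have $\zeta(1+v')=(1-v'^2)^{-1}$ and $\zeta((1+v'')w)=1-(1-v''^2)^{-1}$. Hence the conditions defining $Z$ say that $1-v'^2$ has a prescribed characteristic polynomial, with a nonzero constant term, and that $v''$ is nilpotent. They define a closed subset $\Sigma\subset\cV$, and $Z$ is homeomorphic to $H_0\times\Sigma$.

Assume first that $\sigma$ is the transposition. The map $h(1+v)w_0\mapsto hw_0$ deletes the off-diagonal blocks of $g'$ and the diagonal blocks of $g''$. Therefore it commutes with $H_0\times H_0$ and with $\sigma$. Its image is one orbit, and $w_0$ is symmetric. The stabilizer of $w_0$ in $H_0\times H_0$ consists of the pairs $(h,\iota(w_0hw_0))$. Such a pair acts on $v$ as conjugation by $h$. The value of $\chi\otimes\chi$ on it is $\chi(h)\chi(w_0hw_0)^{-1}$. This character is trivial on $H_{a-m,b-m}$ and equals $\mu\otimes\mu^{-1}$ on $H_{m,m}$, where $\chi=\chi_1\otimes\chi_2$ and $\mu=\chi_1\chi_2^{-1}$. Furthermore, since
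\begin{align*}
1+v'=\begin{pmatrix}1&X'\\Y'&1\end{pmatrix},\qquad(1+v'')w=\begin{pmatrix}X''&1\\1&Y''\end{pmatrix},
\end{align*}
$\sigma$ acts on $v'$ by the involution of Proposition~\ref{proposition:invariant} and on $v''$ by that of Proposition~\ref{proposition:twisted}.

By (D3) and (D1), $T$ corresponds to an equivariant distribution $T_0$ on $\cV$ which changes sign under $\sigma$. Apply the two propositions to $T_0(\Phi'\otimes\Phi'')$, as a function of $\Phi'$ and of $\Phi''$. They show that $T_0$ is $\sigma$-invariant. Thus $T_0=0$.

Now assume $\sigma=\iota$ and $\chi=1$. In the coordinates $(h,v)$ we have $T=dh\otimes T_0$, where $T_0$ is a conjugation invariant distribution on $\cV$. Observe that
\begin{align*}
\iota(h(1+v)w_0)=\iota(h)(1-\tp{v}^2)^{-1}\cdot(1-\tp{v})w_0,\qquad 1-\tp{v}^2\in H_0.
\end{align*}
The measure $dh$ is invariant under $\iota$ and right translations, so $T_0$ changes sign under $v\mapsto-\tp{v}$. The map $v\mapsto-v$ is a conjugation by an element of $H_0$. The map $v\mapsto\tp{v}$ preserves $T_0$, by Proposition~\ref{proposition:invariant} for $(a-m,b-m)$ and $(m,m)$. Again $T_0=0$.
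\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:signature}]
We have the identities
\begin{align*}
(\epsilon+\epsilon_g-1)\epsilon=\epsilon_g(\epsilon+\epsilon_g-1),\qquad(\epsilon-\epsilon_g)\epsilon=(1-\epsilon_g)(\epsilon-\epsilon_g).
\end{align*}
Since $\epsilon+\epsilon_g-1$ is invertible on $V'$, the idempotents $\epsilon$ and $\epsilon_g$ have the same rank on $V'$. Their total ranks agree, so the same is true on $V''$. Since $\epsilon-\epsilon_g$ is invertible on $V''$, the ranks of $\epsilon$ and $1-\epsilon_g$ on $V''$ agree as well.
\end{proof}

\section{Distributions on the vector spaces}\label{section:linear}
In this section we prove Propositions~\ref{proposition:twisted} and \ref{proposition:invariant}. Both proofs begin with the partial Fourier transform
\begin{align*}
\cS(\cV_{a,b})\rightarrow\cS(\Mat{a\times2b}),\qquad\widehat{\Phi}(X,Z)=\int_{\Mat{b\times a}}\Phi(X,Y)\psi(\tr(ZY))dY.
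\end{align*}
Let $h=(\alpha,\beta)\in H_{a,b}$ act on the target by $(X,Z)\mapsto(\alpha X\beta^{-1},\alpha Z\beta^{-1})$. A change of variables gives $\widehat{h\Phi}=\nu(\alpha)^{-b}\nu(\beta)^{a}h\widehat{\Phi}$. Define $\widehat{T}$ by $\widehat{T}(\widehat{\Phi})=T(\Phi)$. Then
\begin{align}\label{eq:fourier character}
T\in\cD(\cV_{a,b})^{H_{a,b},\omega}\iff\widehat{T}\in\cD(\Mat{a\times2b})^{H_{a,b},\omega\cdot(\nu^b\otimes\nu^{-a})}.
\end{align}

\subsection{The relevant pencils}
For a character $\mu$ of $F^*$ let $\omega_{\mu}$ be the character $\mu\nu^n\otimes(\mu\nu^n)^{-1}$ of $H_{n,n}$. It is fixed by the involution attached to the transposition of pencils.

\begin{lemma}\label{lemma:relevant pencils}
Let $n<e$ and let $\cP$ be a singular square pencil of size $n$, whose orbit is relevant for $\omega_{\mu}$. Then there are $c\geq1$ and $k,k'\geq0$ such that $\mu=\nu^{-c}$ and
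\begin{align*}
\cP\cong C_k^{\oplus c}\oplus K_{k'}^{\oplus c}\oplus\cP_0,\qquad\text{$\cP_0$ is regular.}
\end{align*}
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lemma:relevant pencils}]
Let $c_j$ be the multiplicity of $C_j$ in $\cP$. Assume $c_k>0$ and write $\cP=C_k\oplus\cP'$. For $t\in F^*$, let $s_t$ be the automorphism which is $t$ on $C_k$ and $1$ on $\cP'$. Then $\omega_{\mu}(s_t)=\mu\nu^n(t)$. The stabilizer $S$ of $\cP$ is open in $\mathrm{End}(\cP)$. Conjugation by $s_t$ multiplies $\Hom(\cP',C_k)$ by $t$ and $\Hom(C_k,\cP')$ by $t^{-1}$, and fixes the other two components. Hence
\begin{align*}
\delta_S^{-1}(s_t)=\nu(t)^{\dim\Hom(C_k,\cP)-\dim\Hom(\cP,C_k)}.
\end{align*}
By \eqref{eq:hom}, an indecomposable summand $\cQ$ of size $v\times u$ contributes $v+k(u-v)$ to the exponent, except that we must subtract $1$ if $\cQ\cong C_k$ and $2$ if $\cQ\cong C_j$ with $j<k$. As $\cP$ is square, the numbers $v+k(u-v)$ add up to $n$. Thus relevance implies
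\begin{align}\label{eq:congruence}
\mu=\nu^{-c_k-2\sum_{j<k}c_j}\qquad\text{whenever $c_k>0$.}
\end{align}
Suppose that blocks of two sizes occur, and let $k_1<k_2$ be the two smallest. Comparing \eqref{eq:congruence} for $k_1$ and $k_2$ gives $e\mid c_{k_1}+c_{k_2}$. This is impossible because $0<c_{k_1}+c_{k_2}\leq n<e$. So only one size $k$ occurs and $\mu=\nu^{-c_k}$. The transpose of $\cP$ is also relevant, hence the blocks $K_j$ have only one size too. Finally, the numbers of blocks of the two types are equal.
\end{proof}

\subsection{The twisted case}
\begin{proof}[Proof of Proposition~\ref{proposition:twisted}]
Exchanging $X$ with $Y$ and $\alpha$ with $\beta$ commutes with the involution and replaces $\mu$ by $\mu^{-1}$. The characters $\mu$ and $\mu^{-1}$ cannot both be of the form $\nu^{-c}$ with $1\leq c\leq n/2$, since $e$ would divide a positive integer not exceeding $n$. We may therefore assume that $\mu$ is not of this form.

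By \eqref{eq:fourier character}, the Fourier transform takes our distributions to the $\omega_{\mu}$-equivariant distributions on square pencils of size $n$. It takes the involution to the transposition of pencils. Consider a relevant singular orbit of $H_{n,n}$. In the notation of Lemma~\ref{lemma:relevant pencils} we must have $c>n/2$. Since $c(k+1)\leq n$ and $c(k'+1)\leq n$, it follows that $k=k'=0$. The pencil is then the direct sum of a zero square pencil and a regular one.

Consequently every relevant orbit, singular or regular, contains a symmetric pencil (see Section~\ref{subsection:pencils}). The extension of $H_{n,n}$ by the transposition thus has no relevant orbits for $\widetilde{\omega_{\mu}}$, and Lemma~\ref{lemma:localization pencils} completes the proof.
\end{proof}

\subsection{The invariant case}
Let $\sigma$ be the involution of Proposition~\ref{proposition:invariant}. Here the previous argument does not apply, because $\sigma$ becomes an integral operator. Namely, by Fourier inversion $\widehat{\sigma\Phi}=\cF\widehat{\Phi}$, where
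\begin{align*}
\cF\varphi(X,Z)=\int_{\Mat{a\times2b}}\varphi(X',Z')\psi(\tr(Z\,\tp{X'}-Z'\,\tp{X}))dX'dZ'.
\end{align*}
This is the Fourier transform in each of the $a$ rows, with respect to the standard symplectic form on $F^{2b}$. We return to a geometric action by integrating over subspaces. Define
\begin{align*}
\Omega:\cS(\Mat{a\times2b})\rightarrow\cI=\cI(b,2b,\nu^{-a}),\qquad\Omega\varphi(w)=\int_{\Mat{a\times b}}\varphi(xw)dx.
\end{align*}
This map commutes with right translations by $\GL{2b}$, and $\Omega(\alpha\varphi)=\nu(\alpha)^b\Omega\varphi$ for $\alpha\in\GL{a}$. The following lemma is our version of the coinvariant theorem of \cite{Ra,KS}.

\begin{lemma}\label{lemma:coinvariants}
Let $a\geq b$ and $e>b$. Then $\Omega$ is onto, and every element of $\cD(\Mat{a\times2b})^{\GL{a},\nu^b}$ factors through $\Omega$.
\end{lemma}

We postpone the proof to Section~\ref{subsection:coinvariants} and first derive the proposition.

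\begin{proof}[Proof of Proposition~\ref{proposition:invariant}]
By \eqref{eq:fourier character}, we must show that a distribution $T$ on $\Mat{a\times2b}$, which transforms by $\nu^b\otimes\nu^{-a}$ and satisfies $T\circ\cF=-T$, is zero. Write $T=\Lambda\circ\Omega$ according to Lemma~\ref{lemma:coinvariants}. For $\beta\in\GL{b}$ and $f\in\cI$ put $\beta f(A,B)=f(A\beta,B\beta)$. Since $\Omega$ is onto,
\begin{align}\label{eq:Lambda}
\Lambda(\beta f)=\nu(\beta)^{-a}\Lambda(f).
\end{align}

First we show that $\Lambda$ vanishes on functions supported in $U=\{(A,B):A\in\GL{b}\}$. These functions are identified with $\cS(\Mat{b\times b})$ by $f_0(M)=f(I_b,M)$. We have $(\beta f)_0(M)=\nu(\beta)^{-a}f_0(\beta^{-1}M\beta)$. Hence by \eqref{eq:Lambda}, $\Lambda$ defines a conjugation invariant distribution on $\Mat{b\times b}$. By Lemma~\ref{lemma:conjugation} it is invariant under transposition.

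Let $f=\Omega\varphi$ be supported in $U$ and set $f'=\Omega\cF\varphi$. For a subspace $W\subset F^{2b}$, the integral of $\cF\varphi$ over $W^a$ is a multiple of the integral of $\varphi$ over $(W^{\perp})^a$. The orthogonal complement of the row space of $(I_b,M)$ is the row space of $(I_b,\tp{M})$. Thus the involution $W\mapsto W^{\perp}$ preserves the image of $U$ in $\Gr_b(2b)$, and $f'$ is also supported in $U$. In addition, if $\varphi=\widehat{\Phi}$,
\begin{align*}
f_0(M)=\int_{\cV_{a,b}}\Phi(X,Y)\psi(\tr(XMY))dXdY.
\end{align*}
Replacing $\Phi$ with $\sigma\Phi$ gives $f'_0(M)=f_0(\tp{M})$. Therefore
\begin{align*}
\Lambda(f)=\Lambda(f')=T(\cF\varphi)=-\Lambda(f),
\end{align*}
and $\Lambda(f)=0$.

Embed $SL_2(F)$ in $\GL{2b}$ by scalar blocks. Its action on the right commutes with $H_{a,b}$. It preserves the symplectic form, so it also commutes with $\cF$. Hence the last argument applies to all translates of $T$ by $SL_2(F)$. The translates of $U$ cover the set of regular pencils. It follows that the distribution
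\begin{align*}
T_1=\Lambda\circ\Av_{\nu^a}
\end{align*}
on $\Mato{b\times2b}$ is supported on singular pencils. By \eqref{eq:averaging} and \eqref{eq:Lambda}, it transforms under $H_{b,b}$ by $\nu^a\otimes\nu^{-a}$. This is $\omega_{\mu}$ for $n=b$ and $\mu=\nu^{a-b}$.

Suppose that $\Mato{b\times2b}$ contains a relevant singular orbit, and let $c$ and $k$ be given by Lemma~\ref{lemma:relevant pencils}. Then $e\mid a-b+c$. The rows of $(A,B)$ are independent, so $C_0$ does not occur. Hence $k\geq1$ and $2c\leq b$, contradicting \eqref{eq:condition}. By Lemma~\ref{lemma:localization pencils}, $T_1=0$. Since $\Av_{\nu^a}$ is onto, $\Lambda=0$.
\end{proof}

\subsection{Proof of the coinvariant lemma}\label{subsection:coinvariants}
Put $\cD=\cD(\Mat{a\times2b})^{\GL{a},\nu^b}$. For $0\leq k\leq\min(a,2b)$ let $O_k\subset\Mat{a\times2b}$ be the set of matrices of rank $k$. The orbits in $O_a$ are free, hence always relevant, and they require a separate argument.

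\begin{claim}\label{claim:open stratum}
If $b<a\leq2b$, every $T\in\cD$ vanishes on $O_a$.
\end{claim}

\begin{proof}[Proof of Lemma~\ref{lemma:coinvariants}]
By \eqref{eq:trivialization}, $O_k\cong\Mato{a\times k}\times\Gr_k(2b)$. The group $\GL{a}$ acts transitively on the first factor, where the additive Haar measure is a nonzero $\nu^k$-equivariant distribution. If $k<a$, the determinant maps the stabilizer onto $F^*$. Then by (D2), $O_k$ carries a nonzero $\nu^b$-equivariant distribution only if $e\mid b-k$. Because $|b-k|\leq b<e$, this means $k=b$.

Let $T\in\cD$. Using this observation, Claim~\ref{claim:open stratum} and descending induction on $k$, we see that $T$ is supported on the matrices of rank at most $b$. The map $\Omega$ also depends only on the restriction to this closed set. Identify $\cI$ with $\cS(\Gr_b(2b))$ by means of $w(W)$. Then on $\cS(O_b)$, $\Omega$ is the integration over $\Mato{a\times b}$. Hence it is onto, and by (D2) the restriction of $T$ to $O_b$ equals $\Lambda\circ\Omega$ for a linear form $\Lambda$ on $\cI$. Now $T-\Lambda\circ\Omega$ belongs to $\cD$ and is supported on the sets $O_k$ with $k<b$. So it is zero.
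\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:open stratum}]
Put $d=a-b$, so $1\leq d\leq b$. The restriction of any $T\in\cD$ to $O_a$ factors through $\Av_{\nu^b}$. By \eqref{eq:degenerate series} the image of this map is
\begin{align*}
\cI(a,2b,\nu^{-b})\cong\nu^{-a/2}(1_{a-2d}\times1_a).
\end{align*}
This representation is irreducible. For $a=2b$ it is a character. Otherwise apply (R4): for $d+1\leq j\leq a-d=b$, both $j$ and $a+1-j$ lie between $1$ and $b$, and $b<e$. The common kernel of the elements of $\cD$ in $\cS(O_a)$ is stable under $\GL{2b}$. It is therefore enough to find a single $\varphi$ in this kernel with $\Av_{\nu^b}\varphi\ne0$.

Let $\varphi$ be the characteristic function of the set of $y\in\Mat{a\times2b}(\cO)$, whose reduction modulo $\varpi$ has rank $a$ and has $(I_b,0)$ as its first $b$ rows. The value of $\Av_{\nu^b}\varphi$ at $(I_a,0)$ is the volume of the subgroup of $\GL{a}(\cO)$ consisting of the matrices whose first $b$ rows reduce to $(I_b,0)$. This group is an extension of $\GL{d}(\mathbb{F}_q)$ by a pro-$p$ group. Since $d<e$, its volume is nonzero.

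It remains to prove $T(\varphi)=0$ for $T\in\cD$. On the open set where the upper left $b\times b$ block is invertible, we use the coordinates
\begin{align*}
y=\begin{pmatrix}X_1&Z_1\\uX_1&uZ_1+z\end{pmatrix},\qquad y_1=(X_1,Z_1),\quad u,z\in\Mat{d\times b}.
\end{align*}
The matrix $\bigl(\begin{smallmatrix}I_b&\\u_0&I_d\end{smallmatrix}\bigr)$ translates $u$ by $u_0$ and fixes $y_1$ and $z$. Hence on this set $T=du\otimes T_0$, for a distribution $T_0$ in $(y_1,z)$. The matrix $diag(I_b,g)$ takes $(u,z)$ to $(gu,gz)$. Both $T$ and $du$ transform under it by $\nu(g)^b$. So $T_0$ is invariant under $z\mapsto gz$.

In these coordinates $\varphi=\varphi_1(y_1)\varphi_2(u)\varphi_3(z)$, where $\varphi_3$ is the characteristic function of the set of matrices whose columns generate $\cO^d$. For a lattice $\varpi\cO^d\subset\mathcal{L}\subset\cO^d$, let $\varphi_{\mathcal{L}}$ be the characteristic function of the set of matrices with all columns in $\mathcal{L}$. M\"{o}bius inversion in the set of these lattices, as in Tamagawa \cite{Ta}, gives integers $m_{\mathcal{L}}$ such that
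\begin{align*}
\varphi_3=\sum_{\mathcal{L}}m_{\mathcal{L}}\varphi_{\mathcal{L}}.
\end{align*}
Evaluating at $z=0$ shows $\sum_{\mathcal{L}}m_{\mathcal{L}}=0$. The functions $\varphi_{\mathcal{L}}$ are translates of one another by $\GL{d}$, so $T_0(\varphi_1\otimes\varphi_{\mathcal{L}})$ is independent of $\mathcal{L}$. Thus $T_0(\varphi_1\otimes\varphi_3)=0$ and $T(\varphi)=0$.
\end{proof}

\section{Lower bounds on the multiplicities}\label{section:lower bounds}

\subsection{Outline}
In this section we prove Theorem~\ref{theorem:lower bound}. Now $e$ is finite. In particular the subgroup of $R^*$ generated by $q^{1/2}$ is finite, while $R$ is infinite. There are two basic constructions. The first extends to all $e$ the phenomenon found in \cite{SV} for $e=1$.

\begin{claim}\label{claim:many periods}
Assume that $e$ divides $a$ and $b$. There are an irreducible representation $\pi$ of $G$ and a character $\chi$ such that $\dim\Hom_H(\pi,\chi)\geq b/e+1$.
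\end{claim}

\begin{claim}\label{claim:two periods}
Assume $a=b=e$ and $\ell\ne2$. There is an irreducible representation $\pi$ of $G$ such that $\dim\Hom_H(\pi,1)\geq2$.
\end{claim}

In both claims $\pi$ will be a sub-representation of a principal series. The next lemma increases $a$ and $b$.

\begin{lemma}\label{lemma:increase}
Let $\pi$ be an irreducible sub-representation of a principal series of $\GL{a+b}$ and let $\chi=\chi_1\otimes\chi_2$. There is a representation $\pi'$ of $\GL{a+b+2}$ of the same kind, such that
\begin{align*}
\dim\Hom_{H_{a+1,b+1}}(\pi',\chi)\geq\dim\Hom_{H_{a,b}}(\pi,\chi).
\end{align*}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{theorem:lower bound}]
Let $r=b-e\lfloor b/e\rfloor$. For the first part, use Claim~\ref{claim:many periods} for $(a-r,b-r)$ and apply Lemma~\ref{lemma:increase} $r$ times. For the second, use Claim~\ref{claim:two periods} and apply the lemma $b-e$ times.
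\end{proof}

\subsection{Preserving periods while increasing $a$ and $b$}
\begin{proof}[Proof of Lemma~\ref{lemma:increase}]
Let $\eta=\chi_1\nu^{-a}\otimes\chi_2\nu^{-b}$, a character of $H_{1,1}$. Let $\rho=\xi\times\xi'$ be a principal series of $\GL{2}$, with $\xi$ unramified and $\xi\xi'=\chi_1\chi_2\nu^{-a-b}$. The torus $H_{1,1}$ has one open orbit and two fixed points on the projective line. The functions supported on the open orbit form a subspace $\rho_0$ with $\Hom_{H_{1,1}}(\rho_0,\eta)\ne0$. The quotient $\rho/\rho_0$ is a sum of two characters $\eta_1,\eta_2$.

For all but finitely many $\xi$, there are $t_1,t_2\in H_{1,1}$ with $\eta_i(t_i)\ne\eta(t_i)$. The operator $\prod_i(\rho(t_i)-\eta_i(t_i))$ commutes with $H_{1,1}$, maps $\rho$ into $\rho_0$, and multiplies the $\eta$-equivariant forms on $\rho_0$ by a nonzero scalar. Hence $\Hom_{H_{1,1}}(\rho,\eta)\ne0$.

Put $H'=H_{a+1,b+1}$. Let $Q<\GL{a+b+2}$ be a parabolic subgroup with Levi part $\GL{a+b}\times\GL{2}$, such that $Q'=Q\cap H'$ is the standard parabolic subgroup of $H'$ with Levi part $H_{a,b}\times H_{1,1}$. Let $\pi'$ be the non-normalized induction of $\nu\pi\otimes\rho$ from $Q$. After excluding finitely many further $\xi$, the representations $\rho$ and $\pi'$ are irreducible by (R3).

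Restriction to the closed set $QH'$ maps $\pi'$ onto the representation of $H'$ induced from $Q'$ and $\nu\pi\otimes\rho$. By Frobenius reciprocity we obtain an embedding
\begin{align*}
\Hom_{H_{a,b}\times H_{1,1}}(\nu\pi\otimes\rho,\chi\delta_{Q'})\hookrightarrow\Hom_{H'}(\pi',\chi).
\end{align*}
The character $\chi\delta_{Q'}$ equals $\nu\chi$ on $H_{a,b}$ and $\eta$ on $H_{1,1}$. So the left-hand side contains $\Hom_{H_{a,b}}(\pi,\chi)\otimes\Hom_{H_{1,1}}(\rho,\eta)$.
\end{proof}

\subsection{Proofs of claims}
\begin{proof}[Proof of Claim~\ref{claim:many periods}]
Choose an unramified $\xi$ such that for $1\leq j\leq2b$, $\xi(\varpi)^j$ is not a power of $q$. Put $\pi=\cI(b,a+b,\xi)$ and $\chi=1\otimes\xi$. By \eqref{eq:degenerate series} and (R3), $\pi$ is irreducible. We construct a period $\lambda_k$ for each $0\leq k\leq b$ divisible by $e$.

Consider $\pi_k=\cI(b,k+b,\xi)$ and its Jacquet module with respect to the group of matrices $\bigl(\begin{smallmatrix}I_k&\\Y&I_b\end{smallmatrix}\bigr)$. The Geometrical Lemma filters this module by the dimension $j$ of the intersection of a row space with $F^k\oplus0$, where $0\leq j\leq k$. The element $diag(I_k,\varpi I_b)$ acts on the $j$-th piece by $\xi(\varpi)^{b-j}$ times a power of $q$. By the choice of $\xi$, the open piece $j=0$ is a direct summand. It is one-dimensional. Hence the form
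\begin{align*}
f\mapsto\int_{\Mat{b\times k}}f(Y,I_b)dY,
\end{align*}
defined on the functions supported on the open orbit, extends to an $H_{k,b}$-equivariant form $\Lambda_k$ on $\pi_k$. Its character is $\nu^{-b}\otimes\xi\nu^{k}=1\otimes\xi$.

For $f\in\pi$ define $r_kf\in\pi_k$ by $r_kf(w_1,w_2)=f(w_1,0,w_2)$, where $a-k$ zero columns are inserted. Let $P_k<\GL{a}$ be the stabilizer of the row space $F^k\oplus0$. It acts on $r_kf$ through $\GL{k}$. Thus $\alpha\mapsto\Lambda_k(r_k(\pi(\alpha)f))$ is a locally constant function on $P_k\backslash\GL{a}$. Since $e$ divides $k$ and $a-k$, we have $\delta_{P_k}=1$, and by (D2) this quotient carries a nonzero invariant distribution. Let $\lambda_k(f)$ be its value on the last function. Then $\lambda_k\in\Hom_H(\pi,\chi)$.

Regard $\cS(\Mat{b\times a})$ as a subspace of $\pi$, through the values $f(Y,I_b)$. On this subspace, $\lambda_k$ first integrates over the matrices with rows in a given $W\in\Gr_k(a)$ and then over $W$. It is supported on the matrices of rank at most $k$. By \eqref{eq:trivialization} it does not vanish on the set of matrices of rank $k$. Therefore $\lambda_0,\lambda_e,\ldots,\lambda_b$ are linearly independent.
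\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:two periods}]
Let $X=\Gr_e(2e)$. The modulus character of a stabilizer is trivial, so there is a nonzero $G$-invariant distribution $D$ on $X$. The fibers of the reduction from $X$ to the Grassmannian over $\mathbb{F}_q$ are permuted transitively by $\GL{2e}(\cO)$. Hence $D$ takes the same value $c$ on all their characteristic functions. Each fiber is an orbit of a pro-$p$ group. If $c$ were zero, $D$ would vanish on the orbits of all principal congruence subgroups, and then identically. So $c\ne0$ and
\begin{align*}
D(1)=c\prod_{i=1}^{e}\frac{q^{e+i}-1}{q^i-1}=c(q^e+1)\prod_{i=1}^{e-1}\frac{q^{e+i}-1}{q^i-1}=2c\ne0.
\end{align*}
Here the first product is an integer, and the denominators in the second are invertible in $R$.

By (R1), the kernel of $D$ in $\cS(X)$ contains an irreducible sub-representation $\pi$. It contains no nonzero constant function. The evaluations $\lambda_1,\lambda_2$ at the points $F^e\oplus0$ and $0\oplus F^e$ are $H$-invariant. They are nonzero on $\pi$ because $G$ is transitive on $X$. If they were proportional on $\pi$, then $\lambda_1|_{\pi}$ would be invariant under two opposite parabolic subgroups, hence under $G$. All the elements of $\pi$ would then be constant, a contradiction.
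\end{proof}

\end{document}
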